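# A short proof of the Musiker–Schiffler expansion formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musiker and Schiffler expressed every cluster variable of an unpunctured surface, with principal coefficients, as a sum over the perfect matchings of a snake graph. We prove this formula directly from the definition of mutation. Without coefficients, the matching sums are $2\times2$ determinants, so they satisfy the Ptolemy relations. One monomial rescaling of the weights of the initial arcs and boundary segments then turns these relations into the exchange relations with principal coefficients.

## 1. Introduction

### Known proofs

For polygons with weighted sides, the matching formula goes back to Carroll, Price and Propp [P1]. Schiffler and Thomas [ST] gave a path formula for unpunctured surfaces with boundary coefficients. Principal coefficients have required more work.

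- Musiker and Schiffler [MS] construct a bijection between matchings and complete $(T,\gamma)$-paths, and then invoke Schiffler's path formula [S]. The proof of that formula uses Galois coverings of quivers and an auxiliary coefficient system.
- Musiker, Schiffler and Williams [MSW] extend the formula to punctured surfaces, taking the polygon case from [MS].
- Musiker and Williams [MW] prove skein relations for matching sums by matrix products, and Çanakçı and Schiffler [CS] prove them by bijections. Both papers quote [MSW] to identify these sums with cluster variables.
- Huang [H] proves a quantum version by comparing matchings before and after a flip of the initial triangulation.
- Pilaud, Reading and Schroll [PRS] give the most direct proof we know, in the language of order ideals and allowing punctures. They verify special exchange relations by decomposing posets and computing shear coordinates, and then lift a hyperbolic metric to a cover. For principal coefficients they use the realization of cluster variables as laminated lambda lengths, due to Fomin and Thurston [FT].

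### What is new

Our contribution is a simpler proof of the theorem of [MS], for every unpunctured surface, triangulation and arc, including the explicit coefficient monomials. The main observation is that *the matching sum with principal coefficients is, up to a monomial factor, the matching sum without coefficients evaluated at rescaled weights, and one rescaling works for all arcs at once*. The coefficients therefore never have to be followed through a covering, a skein relation or a bijection.

Besides elementary surface topology, we assume only two standard facts about flips, stated in §2. We use no hyperbolic geometry, laminations, $T$-paths or representation theory. We also use no general theorem about cluster algebras, such as the Laurent phenomenon, the separation formula or sign coherence. There is no case analysis on the shape of the snake graph.

The individual tools have precedents.

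- Lemma 1 is the usual height function argument; see [P2].
- Lemma 2 uses the determinant model for Penner's lambda lengths [Pe], and a recursion related to the matrix products of [MW].
- The rank statement in Lemma 4 also follows from Muller's work [Mu]. Monomial changes of coefficients are studied in general in [Fr].
- The monomials $t_\gamma$ of §4 play the role of the tropical lambda lengths of [FT], and the last computation of §4 is that of [FZ, Proposition 3.9].

We prove everything that we use from this list.

## 2. Setting and statement

### Triangulations

Let $S$ be a compact connected oriented surface with a nonempty finite set of marked points. All marked points lie on the boundary, and every boundary component contains one. Arcs, triangulations and flips are as in [FST]. We count the boundary segments as elements of every triangulation $U$, and write $U^\circ$ for the set of its arcs.

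For distinct sides $e,f$ of a triangle $\Delta$ of $U$, put $b^\Delta_{ef}=1$ if $f$ follows $e$ counterclockwise, and $b^\Delta_{ef}=-1$ otherwise. For all other $e,f\in U$, put $b^\Delta_{ef}=0$. Let
$$b_{ef}=\sum_\Delta b^\Delta_{ef},\qquad B(U)=(b_{ek})_{e\in U,\;k\in U^\circ}.$$
Thus $B(U)$ is the usual exchange matrix with an extra row for each boundary segment.

An arc $k\in U^\circ$ is the diagonal of a quadrilateral $Q_k$ made of two triangles. Give each side $e$ of $Q_k$ the *sign* $b^\Delta_{ek}$, where $\Delta$ is the triangle of $Q_k$ containing that side. The signs alternate around $Q_k$. Two adjacent sides of $Q_k$ are never the same element of $U$, since gluing them would make their common vertex an interior point. So, with $[b]_+=\max(b,0)$, the number of sides of $Q_k$ that equal $e$ and have sign $\pm$ is $[\pm b_{ek}]_+$.

We assume the following two facts [FST, Propositions 3.8 and 4.8].

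1. Any two triangulations are connected by flips.
2. Flipping $k$ to the other diagonal $k'$ of $Q_k$ mutates $B(U)$. That is, row $k$ and column $k$ change sign, and the other entries become
$$b'_{ei}=b_{ei}+b_{ek}[b_{ki}]_++[-b_{ek}]_+\,b_{ki}.\tag{1}$$

The second fact includes the boundary rows, because attaching a triangle along each boundary segment turns these segments into arcs.

### Principal coefficients

Fix a triangulation $T$ and indeterminates $x_k,y_k$ for $k\in T^\circ$. Let $\mathbb P$ be the multiplicative group of monomials in the $y_k$ with rational exponents, with the addition
$$\prod_k y_k^{m_k}\oplus\prod_k y_k^{n_k}=\prod_k y_k^{\min(m_k,n_k)}.$$

A seed at $U$ consists of the matrix $B(U)$, cluster variables $X_i$ and coefficients $Y_i\in\mathbb P$, for $i\in U^\circ$. For boundary segments $e$ we always put $X_e=x_e=1$. By definition [FZ], mutation at $k$ changes the matrix as above, replaces $X_k$ by the element $X_{k'}$ with
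$$X_kX_{k'}=\frac{Y_k\prod_e X_e^{[b_{ek}]_+}+\prod_e X_e^{[-b_{ek}]_+}}{Y_k\oplus1},\tag{2}$$
and replaces the coefficients by
$$Y'_{k'}=Y_k^{-1},\qquad Y'_i=Y_i\,Y_k^{[b_{ki}]_+}(Y_k\oplus1)^{-b_{ki}}\quad(i\ne k).\tag{3}$$

The initial seed with principal coefficients is $((x_k),(y_k),B(T))$. The cluster variable $x_\gamma$ of an arc $\gamma$ is obtained by flipping from $T$ to a triangulation containing $\gamma$ and mutating the initial seed accordingly. Only integer exponents arise in this process. We allow rational ones for use in the proof.

### Snake graphs

Let $\gamma\notin T$ be an arc, drawn so that it crosses $T$ minimally. Let $\tau_1,\dots,\tau_d$ be the arcs it crosses and $\Delta_0,\dots,\Delta_d$ the triangles it traverses, in order and with repetitions. For $1\le j<d$, let $\sigma_j$ be the side of $\Delta_j$ other than $\tau_j$ and $\tau_{j+1}$.

*Tile $j$* is a square copy of $Q_{\tau_j}=\Delta_{j-1}\cup\Delta_j$ without its diagonal. Its four sides keep their labels in $T$ and their signs. The *snake graph* $G_\gamma$ is obtained by gluing tiles $j$ and $j+1$ along the side $\sigma_j$ of $\Delta_j$, matching corresponding endpoints. In the plane, every second tile is drawn reflected, and each tile lies north or east of the previous one. This is the graph $G_{T,\gamma}$ of [MS].

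The outer cycle of $G_\gamma$ passes through every vertex and contains a side of every tile. Let $M_-$ be the set of outer edges with sign $-$. Given weights $w=(w_e)_{e\in T}$ and a set $M$ of edges of $G_\gamma$, write $w^M$ for the product of the weights of their labels.

**Theorem** (Musiker–Schiffler [MS, Theorems 3.1 and 5.1]). *Let $\gamma\notin T$ be an arc. The set $M_-$ is a perfect matching of $G_\gamma$. For each perfect matching $M$, there is a unique $J(M)\subseteq\{1,\dots,d\}$ such that the symmetric difference $M\ominus M_-$ is the boundary of the union of the tiles $j\in J(M)$. Moreover,*
$$x_\gamma=\sum_M\frac{x^M\,y(M)}{x_{\tau_1}\cdots x_{\tau_d}},\qquad y(M)=\prod_{j\in J(M)}y_{\tau_j},\tag{4}$$
*where the sum is over all perfect matchings of $G_\gamma$.*

In [MS], $M_-$ is singled out among the two matchings on the outer cycle by the condition $y(M_-)=1$. This agrees with (4). The opposite sign convention for $B$ is obtained by reversing the orientation of $S$.

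## 3. Preliminary lemmas

### Heights

We identify a set of edges with its formal sum. Let $C_j$ be the signed sum of the four sides of tile $j$.

**Lemma 1.** *The first two assertions of the Theorem hold, and $M-M_-=\sum_{j\in J(M)}C_j$. Consequently, for any invertible weights $w$,*
$$w^M=w^{M_-}\prod_{j\in J(M)}\ \prod_{e\in T}w_e^{\,b_{e\tau_j}}.\tag{5}$$

*Proof.* Colour the vertices of $G_\gamma$ alternately black and white, and orient each edge from black to white. The counterclockwise boundary of tile $j$ is an alternating sum of its sides, so it equals $\pm C_j$.

The edge $\sigma_j$ has opposite signs in the counterclockwise boundaries of tiles $j$ and $j+1$. It also has opposite signs in $C_j$ and $C_{j+1}$, because in $\Delta_j$ it follows one of $\tau_j,\tau_{j+1}$ and precedes the other. So, after swapping the colours if necessary, every $C_j$ is the counterclockwise boundary of its tile. Then $\sum_jC_j$ is the outer cycle, and its signs alternate because the colours do. Hence $M_-$ is a perfect matching.

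As 1-chains, all perfect matchings have the same boundary, namely the white vertices minus the black ones. So $M-M_-$ is a 1-cycle in a plane graph, and $M-M_-=\sum_jh_jC_j$ with $h_j\in\mathbb Z$.

Compare the coefficients of an outer side $a$ of tile $j$. Let $m\in\{0,1\}$ be the coefficient of $a$ in $M$. Then $h_j=m$ if $a$ has sign $+$, and $h_j=1-m$ if $a$ has sign $-$. Thus $h_j\in\{0,1\}$. Put $J(M)=\{j:h_j=1\}$. Reducing modulo 2 shows that these tiles have boundary $M\ominus M_-$. A set of tiles is determined by its boundary, since each tile has an outer side. ∎

### Ptolemy relations

Take an indeterminate $z_e$ for each $e\in T$, *including the boundary segments*. Let $Z(G)=\sum_Mz^M$, summed over the perfect matchings of a labelled graph $G$. Define
$$P_e=z_e\quad(e\in T),\qquad P_\gamma=\frac{Z(G_\gamma)}{z_{\tau_1}\cdots z_{\tau_d}}\quad(\gamma\notin T).$$
The same definition applies to any triangulated polygon whose sides and diagonals carry nonzero weights $z_{pq}$ in a field. It gives an element $P_{pq}$ for each pair of distinct vertices $p,q$.

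**Lemma 2.** *If $p,q,r,u$ are vertices of such a polygon in cyclic order, then*
$$P_{pr}P_{qu}=P_{pq}P_{ru}+P_{qr}P_{up}.$$

*Proof.* Number the vertices $1,\dots,N$ in cyclic order. Put $v_1=(1,0)$ and $v_N=(0,z_{1N})$, and move through the triangles away from the side $1N$. On entering a triangle $p<q<r$ through its side $pr$, put
$$v_q=\frac{z_{qr}v_p+z_{pq}v_r}{z_{pr}}.$$
For $p<q$, let $\lambda_{pq}=\lambda_{qp}=\det(v_p,v_q)$. By construction, $\lambda_{pq}=z_{pq}$ whenever $pq$ belongs to the triangulation. The $\lambda_{pq}$ satisfy the stated relation, which for them is the three-term Plücker identity. It remains to show that $P=\lambda$ on the chords outside the triangulation.

Fix such a chord, starting at the vertex $s$. Let $G_j$ be the union of the first $j$ tiles of its snake graph. Let $D_j=z_{\tau_1}\cdots z_{\tau_j}$, with $D_0=1$. Write $\Delta_j=pqr$ with $\tau_j=pq$, and use the same letters for the corresponding vertices of tile $j$. We claim that
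$$Z(G_j-r-q)=D_{j-1}\lambda_{sp},\qquad Z(G_j-r-p)=D_{j-1}\lambda_{sq},\qquad Z(G_j)=D_j\lambda_{sr},\tag{6}$$
where the minus sign denotes deletion of a vertex.

The third identity follows from the first two. Indeed, $r$ must be matched to $p$ or to $q$, and $s,p,r,q$ are in cyclic order, so
$$Z(G_j)=D_{j-1}(\lambda_{rq}\lambda_{sp}+\lambda_{rp}\lambda_{sq})=D_{j-1}\lambda_{pq}\lambda_{sr}=D_j\lambda_{sr}.$$

The first two identities hold for $j=1$, since $G_1$ is the 4-cycle $s,p,r,q$. Suppose that (6) holds for some $j<d$. It is symmetric in $p$ and $q$, so we may assume that $\tau_{j+1}=qr$ and $\Delta_{j+1}=qru$. Then $G_{j+1}$ is $G_j$ together with a path $p,q',u,r$, where $q'$ is a new copy of $q$:

```
     q ---------- r ---------- u
     |   tile j   |  tile j+1  |
     * ---------- p ---------- q'
```

Deleting $u$ and $q'$ leaves $G_j$. Deleting $u$ and $r$ forces $q'$ to be matched to $p$. Hence
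$$Z(G_{j+1}-u-q')=Z(G_j)=D_j\lambda_{sr},$$
$$Z(G_{j+1}-u-r)=z_{pq}\,Z(G_j-r-p)=D_j\lambda_{sq}.$$
These are the first two identities for $j+1$, so (6) holds for all $j$. For $j=d$, the third identity says that $P=\lambda$ on our chord. ∎

**Corollary 3.** *Let $U$ be any triangulation of $S$, with $B(U)=(b_{ek})$, and let $k\in U^\circ$ flip to $k'$. Then*
$$P_kP_{k'}=\prod_{e\in U}P_e^{[b_{ek}]_+}+\prod_{e\in U}P_e^{[-b_{ek}]_+}.\tag{7}$$

*Proof.* Lift $T$ to the universal cover $\tilde S$, and give each lift of $e\in T$ the weight $z_e$. Each lifted arc joins two boundary points and so separates $\tilde S$. The lifted triangles are therefore glued in the pattern of a tree, and each finite subtree forms a triangulated polygon. The same holds for $U$, so $Q_k$ lifts to an embedded quadrilateral.

Choose a polygon $\Pi$, made of lifted triangles of $T$, that contains this quadrilateral. The four corners of the quadrilateral are vertices of $\Pi$ in cyclic order.

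Let $\gamma$ be a side or diagonal of $Q_k$, and let its lift join the corners $p$ and $q$. When $\gamma$ is drawn to cross $T$ minimally, its lift crosses exactly the lifted arcs that separate $p$ from $q$, once each. These are the diagonals of $\Pi$ crossed by the chord $pq$. So $\gamma$ and $pq$ have the same labelled snake graph and the same crossed arcs, and $P_\gamma=P_{pq}$. (If $\gamma\in T$, both equal $z_\gamma$.) Now apply Lemma 2. ∎

### The rescaling

**Lemma 4.** *The columns of $B(T)$ are linearly independent. Hence there are monomials $t_e\in\mathbb P$, for $e\in T$, such that*
$$\prod_{e\in T}t_e^{\,b_{ek}}=y_k\qquad\text{for all }k\in T^\circ.\tag{8}$$

*Proof.* Suppose that $\sum_{k\in T^\circ}b_{ek}c_k=0$ for every $e\in T$, and put $c_e=0$ on boundary segments. To a corner of a triangle, with adjacent sides $e,f$ and opposite side $g$, assign the number $\theta=c_e+c_f-c_g$.

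If $e$ is a boundary segment, the equation of row $e$ says that $c_f=c_g$, so $\theta=0$. If $e$ is an arc, let $\theta'=c_e+c_{f'}-c_{g'}$ belong to the neighbouring corner across $e$. The sides of $Q_e$ are $f,g,g',f'$ in cyclic order. So the equation of row $e$ says that $c_f-c_g+c_{g'}-c_{f'}=0$, that is, $\theta=\theta'$.

The corners at a marked point form a fan that starts at a boundary segment. Hence $\theta=0$ at every corner. In any triangle, the values of $\theta$ at the two ends of a side $e$ add up to $2c_e$. So $c=0$.

It follows that $B(T)$ has a left inverse $(a_{ie})$ over $\mathbb Q$. Take $t_e=\prod_{i\in T^\circ}y_i^{a_{ie}}$. ∎

## 4. Proof of the Theorem

By Lemma 1, only (4) remains to be proved. For an arc $\gamma\notin T$, put
$$X_\gamma=\sum_M\frac{x^M\,y(M)}{x_{\tau_1}\cdots x_{\tau_d}},\qquad t_\gamma=\frac{t^{M_-}}{t_{\tau_1}\cdots t_{\tau_d}}\in\mathbb P,$$
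and for $e\in T$ put $X_e=x_e$. To each triangulation $U$, with $B(U)=(b_{ei})$, attach the triple
$$\Sigma_U=\big((X_i)_{i\in U^\circ},\,(Y_i)_{i\in U^\circ},\,B(U)\big),\qquad Y_i=\prod_{e\in U}t_e^{\,b_{ei}}.$$
By (8), $\Sigma_T$ is the initial seed. We show that flipping an arc $k$ of $U$ changes $\Sigma_U$ by the rules (2) and (3).

**The exchange relation.** By (5) and (8), every perfect matching satisfies $t^M=t^{M_-}y(M)$. So the substitution $z_e\mapsto t_ex_e$, for $e\in T$, gives
$$P_\gamma\longmapsto t_\gamma X_\gamma$$
for every arc or boundary segment $\gamma$. Write
$$t^\pm=\prod_{e\in U}t_e^{[\pm b_{ek}]_+},\qquad X^\pm=\prod_{e\in U}X_e^{[\pm b_{ek}]_+},$$
so that $Y_k=t^+/t^-$. The substitution turns (7) into
$$t_kt_{k'}\,X_kX_{k'}=t^+X^++t^-X^-.\tag{9}$$

Each $X_\gamma$ is a sum of monomials with positive coefficients and nonnegative $y$-exponents. One of these monomials, that of $M_-$, contains no $y$. Products of the $X_\gamma$ have the same two properties. Comparing the lowest exponent of each $y_i$ on the two sides of (9) therefore gives
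$$t_kt_{k'}=t^+\oplus t^-=t^-\,(Y_k\oplus1).\tag{10}$$
Dividing (9) by (10) gives (2).

**The coefficients.** Column $k$ changes sign, so $Y'_{k'}=Y_k^{-1}$. For $i\ne k$, formula (1) and $b_{kk}=0$ give
$$Y'_i=t_{k'}^{-b_{ki}}\prod_{e\in U\setminus\{k\}}t_e^{\,b_{ei}+b_{ek}[b_{ki}]_++[-b_{ek}]_+b_{ki}}
=Y_i\,Y_k^{[b_{ki}]_+}\left(\frac{t^-}{t_kt_{k'}}\right)^{b_{ki}}.$$
By (10), this is (3).

By induction, mutating the initial seed along any sequence of flips from $T$ to $U$ produces $\Sigma_U$. Taking $U$ to contain $\gamma$ gives $x_\gamma=X_\gamma$. ∎

## 5. An example and two consequences

**Example.** Take the annulus with one marked point on each boundary component, with arcs $1,2$ and boundary segments $\alpha,\beta$. Label the arcs so that $b_{12}=2$. Then (8) reads
$$t_\alpha t_\beta/t_2^2=y_1,\qquad t_1^2/(t_\alpha t_\beta)=y_2.$$
Fractional exponents are needed, because $y_1y_2=(t_1/t_2)^2$. Take $t_\alpha=t_\beta=1$, $t_1=y_2^{1/2}$ and $t_2=y_1^{-1/2}$. Flipping $1$ and then $2$ gives
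$$P_{1'}=\frac{z_2^2+z_\alpha z_\beta}{z_1}\longmapsto y_1^{-1}y_2^{-1/2}\cdot\frac{x_2^2+y_1}{x_1},$$
$$P_{2'}=\frac{P_{1'}^2+z_\alpha z_\beta}{z_2}\longmapsto y_1^{-3/2}y_2^{-1}\cdot\frac{x_{1'}^2+y_1^2y_2}{x_2}.$$
The two fractions on the right are the cluster variables $x_{1'}$ and $x_{2'}$ with principal coefficients.

The other formulas of [MS] follow from the Theorem.

**The $F$-polynomial and the $g$-vector.** Put $\hat y_k=y_k\prod_ex_e^{b_{ek}}$. By (4) and (5),
$$x_\gamma=\frac{x^{M_-}}{x_{\tau_1}\cdots x_{\tau_d}}\;F_\gamma(\hat y),\qquad F_\gamma(y)=\sum_My(M).$$
So $F_\gamma$ has constant term 1, and the $g$-vector of $x_\gamma$ is the exponent vector of the first factor.

**The formula in terms of subgraphs** [MS, Theorem 6.1]. For $J\subseteq\{1,\dots,d\}$, let $H_J$ be the union of the tiles $j\in J$. Let $c(J)$ be the number of maximal runs of consecutive indices in $J$. This is the number of components of $H_J$, when tiles are regarded as connected only through common sides. Then
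$$x_\gamma=\sum_J\frac{x^{\,\partial H_J\ominus M_-}\prod_{j\in J}y_{\tau_j}}{x_{\tau_1}\cdots x_{\tau_d}},$$
summed over those $J$ for which $H_J$ contains exactly $|J|+c(J)$ edges of $M_-$.

To prove this, we check that these are exactly the sets $J(M)$. A run of $\ell$ tiles has $2\ell+2$ vertices. It therefore contains at most $\ell+1$ edges of $M_-$, with equality exactly when every second edge of its boundary cycle lies in $M_-$. Different runs share no edge. So the condition on $J$ says that the boundary cycles of all its runs alternate in this way.

If they do, they are vertex-disjoint, since a common vertex would give a common edge of $M_-$. Then $M=\partial H_J\ominus M_-$ is a perfect matching with $J(M)=J$. Conversely, for any perfect matching $M$, every cycle in $M\ominus M_-$ alternates.
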